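\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\makeatletter\@addtoreset{equation}{section}\makeatother
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\gs}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Yo}[1]{\mathcal{Y}_{#1}}
\newcommand{\pt}[1]{\langle#1\rangle}
\newcommand{\Dd}{\Delta^{\times d}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\StCart}{\mathsf{StCart}}
\newcommand{\FEmb}{\mathsf{FEmb}}
\newcommand{\Struct}{\mathsf{Struct}}
\newcommand{\Bord}{\mathsf{Bord}}
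\newcommand{\BBord}{\mathfrak{Bord}}
\newcommand{\EB}{\mathsf{E}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Nv}{\mathrm{N}}
\newcommand{\Ns}{\mathrm{N}^{\mathrm{s}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Extended field theories are local by fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grady and Pavlov that fully extended functorial field theories satisfy descent in the geometric structure.
The proof covers globular and multiple bordism categories, with or without isotopies.
D\'ecalage reduces the problem to posets of cuts on a single bordism, and we contract these posets by interpolating between height functions with a partition of unity.
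This replaces the necklace categories, the Morse theory, and the surgery on cuts in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A field theory is local if it can be recovered from its restrictions to small regions.
For a functorial field theory, this means that the value on a large bordism can be computed by cutting the bordism into small pieces.
Such pieces exist only when cuts of every codimension are allowed, so the question belongs to the fully extended setting (see Lurie \cite{LurieTFT}).
Their existence is not enough, however.
The values of the theory lie in a higher category, and one must also know that the decomposition is unique up to a contractible space of choices.

Building on Stolz--Teichner \cite{ST}, Grady--Pavlov \cite{GP} attach a smooth symmetric monoidal $(\infty,d)$-category of bordisms $\Bord_d^\gs$ to every geometric structure~$\gs$, that is, to every simplicial presheaf on families of $d$-manifolds and fiberwise open embeddings.
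Our goal is a simpler proof of their main result \cite[Theorems 1.0.1, 1.0.5, and 1.0.8]{GP}.

\begin{theorem}\label{local}
Fix $d\ge0$ and a smooth symmetric monoidal $(\infty,d)$-category~$T$.
The functor
$$\gs\mapsto\Fun^\otimes(\Bord_d^\gs,T)$$
is an $\infty$-sheaf: it sends \v Cech-local weak equivalences to weak equivalences and homotopy colimits in $\Struct_d$ to homotopy limits.
This holds
\begin{itemize}
\item over any site $\StCart$ of structured cartesian spaces;
\item in the globular case and in the multiple (uple) case;
\item with or without isotopies;
\item with $\Bord_d$ replaced by any functor satisfying the axioms of Definition~\ref{axioms}.
\end{itemize}
\end{theorem}

\begin{proof}
Apply the functor $\Fun^\otimes(-,T)$ of Remark~\ref{functor.object} to Theorem~\ref{codescent}.
\end{proof}

The argument runs as follows.
On stalks, one has to compare all bordisms embedded in a manifold with those contained in a member of an open cover.
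We do so one simplicial direction at a time.
In a given direction, d\'ecalage reduces the comparison to the poset of cuts that fit between two consecutive cuts of one bordism.
Call a step $q\le q'$ in this poset short if, roughly, the set where $q$ and $q'$ differ breaks into pieces subordinate to the cover.
We must show that short steps generate the poset as an $\infty$-category.
For this it suffices to join a cut~$c$ to finitely many cuts $q\ge c$ by short steps, naturally in~$q$.
If $h_c$ and $h_q$ are height functions and $0=\phi_0\le\cdots\le\phi_n=1$ are the partial sums of a fine partition of unity, then the zero sets of
\begin{equation}\label{formula}
H_{q,r}=(1-\phi_r)\,h_c+t\,\phi_r\,h_q,\qquad 0\le r\le n,
\end{equation}
do this.
By Sard's theorem, they are transverse cuts for almost every $t>0$.

The closest earlier work is the original proof.
We know of no other, and the recent papers of Grady--Pavlov \cite{GP26} and Kenig--Pavlov \cite{KP} refer to it for locality.
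From it we keep the reduction to stalks of embedded bordisms, the filtration by directions \cite[\S6.2]{GP}, and the cell attachments in the $\Gamma$-direction \cite[\S3.5]{GP}.
We reprove these steps, so that only definitions are imported from \cite{GP}.
What we replace is the hard part, \cite[\S\S6.4--6.6]{GP}.
There, mapping spaces are described by necklaces, necklaces are glued into \'etale bordisms, a fine decomposition is built from a Morse function, and all other cuts are moved past it by three nested inductions, with corners smoothed at each stage.
Propositions \ref{decalage}, \ref{posets}, and~\ref{fragmentation} take the place of all this.
Three ideas from that part survive: treating finitely many cuts at a time, advancing a cut by a partition of unity, and crossing the locus of higher-dimensional cells in a single step.

Formula~\eqref{formula} is modeled on Thurston's fragmentation, for which see Nariman \cite{Nariman}.
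The small blobs lemma of Morrison--Walker \cite[Lemma~5.1.1]{MW} is a related statement about chain complexes.
D\'ecalage is due to Illusie \cite{Illusie}.
The idea of studying a simplicial object through its intervals of factorizations comes from the theory of decomposition spaces; see G\'alvez-Carrillo--Kock--Tonks \cite{GKT} and Hackney--Kock \cite{HK}.
We work throughout with the definitions of \cite{GP}, and do not discuss the more general geometries introduced in \cite{GP26}.

Section~\ref{s.categories} recalls the target homotopy theory, and Section~\ref{s.criteria} proves criteria for weak equivalences in it.
Section~\ref{s.bordisms} recalls the bordism categories, and Section~\ref{s.germs} computes their stalks.
Section~\ref{s.codescent} proves codescent.

\subsection*{Prerequisites}

Besides the basic properties of homotopy colimits and left Bousfield localizations, we use the following facts.
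\begin{itemize}
\item The Joyal model structure is cartesian, and inner anodyne maps are Joyal equivalences.
A map of quasicategories is a Joyal equivalence if it is essentially surjective and induces weak equivalences on mapping spaces.
See Lurie \cite[\S2.2.5]{HTT}.
\item A map of simplicial sets is a Joyal equivalence if and only if the associated map of discrete simplicial spaces is a weak equivalence in Rezk's model structure \cite{Rezk} for complete Segal spaces.
See Joyal--Tierney \cite[Theorem~4.11]{JT}.
\item Restriction identifies $\infty$-sheaves on a space with $\infty$-sheaves on a basis closed under binary intersections.
See Hoyois \cite[Lemma~C.3]{Hoyois}.
A map of $\infty$-sheaves on $\RR^n$ is an equivalence if it is one on every stalk.
See Lurie \cite[Theorem~7.2.3.6 and Corollary~7.2.1.17]{HTT}.
\item Sard's theorem, the tubular neighborhood theorem, and the nerve theorem for good covers.
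\end{itemize}

\section*{Table of notation}
\begin{center}\small
\begin{tabular}{c|c|l}
Notation & Defined in & Meaning\\ \hline
$\Dec X$ & \ref{def.dec} & Two-sided d\'ecalage of a simplicial set\\
$\Ns\Pi$ & \ref{def.short} & Chains in a poset whose endpoints form a short pair\\
$D(c,c')$ & \ref{cuts} & Points at which two cuts have different germs\\
$|C|$ & \ref{grids} & Region between the outermost cuts of a grid\\
$\fB$, $\fB_{-1}$ & \ref{germ.notation} & Germs of embedded bordisms, and those in one member of the cover\\
$K(b)$ & \ref{germ.notation} & Core of a germ in the central fiber\\
$Z_i(b)$, $\fB_i$ & \ref{filtration} & Nondegenerate locus in directions above $i$, and the filtration
\end{tabular}
\end{center}

\section{Smooth symmetric monoidal higher categories}\label{s.categories}

This section summarizes the definitions of \cite[\S2]{GP}.

\subsection{Parameter spaces}

Structured manifolds, such as smooth manifolds or supermanifolds, form a site with finite products.
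It has a reduction functor $\Re$ to smooth manifolds that preserves products and creates covers.
Each open subset of $\Re X$ lifts to an open subobject of~$X$, and a map factors through this subobject exactly when its reduction lands in the subset.
We do not distinguish between the two.
Smooth manifolds are regarded as structured manifolds by means of a section of~$\Re$.
The site $\StCart$ consists of the $V$ with $\Re V$ diffeomorphic to some $\RR^n$, and its covers are the good open covers.
For ordinary manifolds it is denoted by $\Cart$.

\subsection{The localizations}

Let $\Gamma$ be the opposite of the category of pointed sets $\pt\ell=\{*,1,\dots,\ell\}$, and let $\Yo{}$ be the Yoneda embedding.
Presheaves of sets are regarded as discrete simplicial presheaves.

\begin{definition}\label{localizations}
A \emph{weak equivalence} of simplicial presheaves on $\Gamma\times\Dd$ is a weak equivalence in the left Bousfield localization of the injective model structure at the following maps, each multiplied externally by all representables in the remaining factors:
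\begin{enumerate}
\item the Segal maps and the completeness map in each factor $\Delta$;
\item the maps $\emptyset\to\Yo{\pt0}$ and $\Yo{\pt k}\sqcup_{\Yo{\pt0}}\Yo{\pt\ell}\to\Yo{\pt{k+\ell}}$ in the factor $\Gamma$;
\item in the globular case only, the maps $\Yo\mm\to\Yo{\hat\mm}$, where $\hat\mm$ is obtained from $\mm\in\Dd$ by collapsing all entries after the first entry equal to $[0]$.
\end{enumerate}
On $\StCart\times\Gamma\times\Dd$ we also localize at the \v Cech nerves of good covers.
The result is the model category of \emph{smooth symmetric monoidal $(\infty,d)$-categories}.
\end{definition}

\begin{remark}\label{functor.object}
The object $\Fun^\otimes(X,T)$ is defined as the derived internal hom for Day convolution.
In the globular case it is formed in the equivalent model with $\Theta_d$ in place of $\Dd$ (Bergner--Rezk \cite{BR}).
Day convolution respects the localization: for $\Delta$ and $\Theta_d$ this is due to Rezk \cite{Rezk,RezkTheta}, and for $\Gamma$ and $\StCart$ the product of a localizing map with a representable is again a localizing map.
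Like any derived internal hom, $\Fun^\otimes(-,T)$ preserves weak equivalences and takes homotopy colimits to homotopy limits.
We use nothing else about it.
\end{remark}

For isotopies, simplicial sets are replaced by \emph{smooth simplicial sets}, that is, simplicial presheaves on $\Cart$.
The functor $\Sing$ evaluates such a presheaf on the affine simplices $\{x\in\RR^{n+1}\mid\sum x_j=1\}$ and takes the diagonal.
It preserves colimits, finite products, and objectwise homotopy colimits, and it sends representables to contractible spaces.
It creates the weak equivalences of smooth simplicial sets and identifies their homotopy theory with that of spaces (Pavlov \cite[Theorem~12.7]{Pavlov}).
Accordingly, a map of presheaves of smooth simplicial sets on $\StCart\times\Gamma\times\Dd$ is a weak equivalence when its image under $\Sing$ is one.

\section{Recognizing weak equivalences}\label{s.criteria}

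\subsection{Separate variables and stalks}

\begin{proposition}\label{one.variable}
Let $X\to Y$ be a map of simplicial presheaves on $\Gamma\times\Dd$, and choose one of the $d+1$ factors.
Suppose that for every object $a$ in the product of the other factors, $X(a,-)\to Y(a,-)$ is a local equivalence for the maps (1) or (2) belonging to the chosen factor.
Then $X\to Y$ is a weak equivalence.
\end{proposition}

\begin{proof}
If $T$ is local, so is each $T(a',-)$.
The derived mapping space $\Map(X,T)$ is the homotopy end of the spaces $\Map(X(a,-),T(a',-))$, and likewise for~$Y$.
\end{proof}

For $V\in\StCart$ and $v\in\Re V$, the \emph{stalk} $X_v$ of a presheaf is the filtered colimit of its values on the cartesian neighborhoods of~$v$.

\begin{proposition}\label{stalks}
A map $X\to Y$ of simplicial presheaves on $\StCart\times\Gamma\times\Dd$ is a weak equivalence if all the maps $X_v\to Y_v$ are.
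For presheaves of smooth simplicial sets, the same holds with the iterated stalks at points $v\in\Re V$ and $l\in L$, where $L\in\Cart$.
\end{proposition}

\begin{proof}
A stalk functor preserves homotopy colimits.
It sends the \v Cech maps to objectwise weak equivalences and the other localizing maps to coproducts of localizing maps.
Hence it preserves weak equivalences, and we may assume that $X$ and $Y$ are local.

Local objects on $\Gamma\times\Dd$ are closed under filtered colimits.
Indeed, the Segal and globularity conditions involve finite homotopy limits, and for completeness one notes that the invertibility of a morphism is witnessed at some stage of the colimit.
Thus $X_v\to Y_v$ is an objectwise weak equivalence.
Fix $V$, an identification $\Re V\cong\RR^n$, and an object of $\Gamma\times\Dd$.
Convex open sets form a basis of $\RR^n$ closed under intersection, and covers by nonempty convex open sets are good.
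Assigning a point to the empty set, we obtain from $X\to Y$ a map of $\infty$-sheaves on this basis, and therefore on~$\RR^n$.
It is an equivalence on stalks, so $X(V)\to Y(V)$ is an objectwise weak equivalence.

For the second claim, fix~$v$.
By the first claim for the site $\Cart$, the map $X_v\to Y_v$ is a weak equivalence on $\Cart\times\Gamma\times\Dd$.
The functor $\Sing$ sends the localizing maps there to weak equivalences on $\Gamma\times\Dd$; for the \v Cech maps this is the nerve theorem.
Hence $(\Sing X)_v\to(\Sing Y)_v$ is a weak equivalence, and the first claim applies again.
\end{proof}

\subsection{Families of finite sets}

Let $\cJ$ be a possibly empty family of finite subsets of a set~$I$, closed under taking subsets.
Denote by $\Gamma[\cJ]$ the presheaf on $\Gamma$ whose value at $\pt\ell$ is the set of functions $P\colon I\to\pt\ell$ with $P^{-1}\{1,\dots,\ell\}\in\cJ$.

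\begin{proposition}\label{gamma.criterion}
If two such families $\cJ'\subset\cJ$ contain the same singletons, then $\Gamma[\cJ']\to\Gamma[\cJ]$ is a local equivalence for the maps (2) of Definition~\ref{localizations}.
\end{proposition}

\begin{proof}
The family of all subsets of a finite set $J$ gives a representable presheaf $\Yo J$.
The family of proper subsets gives a subobject $\partial\Yo J$.
Adjoin the members $J$ of $\cJ\setminus\cJ'$ in order of increasing cardinality.
Each step is a cobase change of $\partial\Yo J\to\Yo J$ with $|J|\ne1$, so it suffices to treat these monomorphisms.

For $J=\emptyset$ we have the localizing map $\emptyset\to\Yo{\pt0}$.
For $|J|\ge2$, let $A\subset\partial\Yo J$ correspond to the subsets with at most one element.
Then $A\to\Yo J$ is an iterated Segal map.
The map $A\to\partial\Yo J$ is built from sets of cardinality between $2$ and $|J|-1$, so it is a local equivalence by induction.
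Conclude by two-out-of-three.
\end{proof}

\subsection{D\'ecalage}

\begin{definition}\label{def.dec}
For a simplicial set $X$, define a trisimplicial set by
$$(\Dec X)_{k,n,l}=X([k]\star[n]\star[l]),$$
where $\star$ is the concatenation of ordered sets.
Let $\pi\colon(\Dec X)_{k,n,l}\to X_n$ be the restriction to~$[n]$.
\end{definition}

\begin{proposition}\label{decalage}
Let $Y\subset X$ be simplicial sets, and let $G$ be a trisimplicial subset of $\Dec X$ with
$$\Dec Y\subset G\subset\pi^{-1}(Y).$$
If $G_{k,\bullet,l}\to(\Dec X)_{k,\bullet,l}$ is a Joyal equivalence for all $k$ and~$l$, then so is $Y\to X$.
\end{proposition}

\begin{proof}
We work in Rezk's model structure.
Write $\|G\|$ for the simplicial space obtained by taking the homotopy colimit over $k$ and~$l$.
The augmented simplicial set $X([j]\star[\bullet])\to X_j$ has an extra degeneracy, which repeats the last vertex of~$[j]$.
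Symmetrically, so does $X([\bullet]\star[j])\to X_j$.
Applying this first to $l$ and then to~$k$, we see that $\pi\colon\|\Dec X\|\to X$ is an objectwise weak equivalence, and similarly for~$Y$.
Now consider
$$\|\Dec Y\|\longrightarrow\|G\|\stackrel{\pi}{\longrightarrow}Y\longrightarrow X.$$
The first two maps compose to a weak equivalence.
The last two compose to $\|G\|\to\|\Dec X\|\to X$, which is a weak equivalence by the hypothesis.
By two-out-of-six, all three maps are weak equivalences.
\end{proof}

\subsection{Posets generated by short steps}

\begin{definition}\label{def.short}
A \emph{system of short pairs} in a poset $\Pi$ is a set of pairs $q\le q'$ that contains every pair $q\le q$ and is closed under passing to subintervals.
For $Q\subset\Pi$, let $\Ns Q$ be the simplicial subset of the nerve $\Nv Q$ consisting of the chains $q_0\le\cdots\le q_m$ for which $q_0\le q_m$ is short.

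Let $Q\subset\Pi$ have a least element~$c$.
A \emph{fragmentation} of $Q$ is an order-preserving map $F\colon Q\times[n]\to\Pi$, for some~$n$, such that
\begin{enumerate}
\item $F(q,0)=c$, $F(q,n)=q$, and $F(c,r)=c$ for all $q$ and $r$;
\item if $q\le q'$ is a short pair in $Q$, then $F(q,r-1)\le F(q',r)$ is short for $1\le r\le n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{posets}
If every finite subset of $\Pi$ with a least element has a fragmentation, then $\Ns\Pi\to\Nv\Pi$ is a Joyal equivalence.
\end{proposition}

\begin{proof}
For $Q\subset\Pi$, let $\widehat Q$ be the quasicategory obtained from $\Ns Q$ by attaching a filler to every inner horn and repeating this countably many times.
This construction adds no vertices and commutes with filtered unions.
The inclusion into $\Nv\Pi$ extends to a map $\widehat\Pi\to\Nv\Pi$.
In particular, $\Map_{\widehat\Pi}(c,c')$ is empty unless $c\le c'$.
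It remains to show that it is contractible when $c\le c'$.

Filling an inner horn adds two nondegenerate simplices.
Both contain the initial vertex of the horn, which lies below all its other vertices in~$\Pi$.
By induction on the stages, the full subcategory of $\widehat\Pi$ on the vertices $q\ge c$ is therefore $\widehat{\Pi_{\ge c}}$.
Consequently $\Map_{\widehat\Pi}(c,c')$ is the filtered colimit of the spaces $\Map_{\widehat Q}(c,c')$, where $Q$ ranges over the finite subsets that contain $c'$ and have least element~$c$.

Let $F$ be a fragmentation of such a~$Q$.
By~(2), it maps $\Ns Q\times\Delta^{\{r-1,r\}}$ into $\Ns\Pi$ for every~$r$.
We thus have $n$ composable natural transformations between functors $\widehat Q\to\widehat\Pi$.
By~(1), their composite $\eta$ goes from the constant functor at $c$ to the inclusion~$j$, and $\eta_c$ is the identity.
Naturality gives a homotopy between the maps
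$$u\mapsto j(u)\circ\eta_c\qquad\text{and}\qquad u\mapsto\eta_{c'}$$
from $\Map_{\widehat Q}(c,c')$ to $\Map_{\widehat\Pi}(c,c')$.
So the colimit contains the point $\eta_{c'}$, and every term maps to it null-homotopically.
It is therefore contractible.
\end{proof}

\section{Geometric bordism categories}\label{s.bordisms}

We recall the definitions of \cite[\S4 and \S5.2]{GP}.

\subsection{Structures on families of manifolds}

The objects of $\FEmb_d$ are submersions $p\colon W\to U$ of structured manifolds with $d$-dimensional fibers and $U\in\StCart$.
A morphism from $N\to V$ to $p$ is a map $f\colon V\to U$ together with an open embedding $N\to f^*W$ over~$V$.
A \emph{cover} of $p$ is a family of objects $p_a\colon W_a\to U_a$, with $W_a\subset W$ and $U_a\subset U$ open, such that the $W_a$ cover~$W$.
The $U_a$ need not cover~$U$.
A \emph{geometric structure} is a simplicial presheaf on $\FEmb_d$, and $\Struct_d$ is the localization of these presheaves at the \v Cech nerves of covers.

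For isotopies, $\FEmb_d$ is enriched in presheaves on $\Cart$.
An $L$-point of the hom from $N\to V$ to $p$ is a morphism from $N\times L\to V\times L$ to $p$ whose base map factors through~$V$.
Geometric structures are then enriched presheaves of smooth simplicial sets, localized at the same covers.

\subsection{Cuts and grids}

Fix a submersion $N\to V$ with $d$-dimensional fibers.

\begin{definition}\label{cuts}
A \emph{cut} $c$ is the partition $(c_<,c_=,c_>)$ of $\Re N$ by the sign of a smooth \emph{height function}, all of whose values near $0$ are regular on every fiber.
Set $c_\le=c_<\cup c_=$ and $c_\ge=c_>\cup c_=$.
Write $c\le c'$ if $c_\le\subset c'_\le$, or equivalently $c'_\ge\subset c_\ge$.
Let $D(c,c')$ be the closed set of points at which the germs of $c$ and $c'$ differ.
\end{definition}

A cut is determined, also locally, by $c_\le$, whose boundary is $c_=$.
It follows that
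\begin{equation}\label{squeeze}
D(e,e')\subset D(c,c')\quad\text{whenever}\quad c\le e\le e'\le c'.
\end{equation}

\begin{definition}\label{grids}
For $\mm=([m_1],\dots,[m_d])$, an \emph{$\mm$-grid} $C$ consists of cuts $C^i_0\le\cdots\le C^i_{m_i}$ in each direction $1\le i\le d$.
Any $s$ cuts from distinct directions must admit height functions forming a map to $\RR^s$ whose values near $0$ are fiberwise regular.
The grid is \emph{compact} if
$$|C|=\bigcap_i\,(C^i_0)_\ge\cap(C^i_{m_i})_\le$$
is proper over $\Re V$.
It is \emph{globular} if, near the part of any cut that lies in $|C|$, it is degenerate in all later directions.
By \eqref{squeeze}, this means that
\begin{equation}\label{globular}
|C|\cap(C^i_j)_=\cap D(C^k_0,C^k_{m_k})=\emptyset\qquad\text{for all $i<k$ and all $j$.}
\end{equation}
\end{definition}

In the globular case all grids below are required to be globular.
In the uple case this requirement is dropped, and nothing else changes.

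\subsection{Bordisms and embedded bordisms}

\begin{definition}\label{bord}
An object of the category $\cM(V,\pt\ell,\mm)$ is a $d$-manifold~$M$, a compact $\mm$-grid $C$ on $M\times V\to V$, and a locally constant function $P\colon M\times\Re V\to\pt\ell$.
Its \emph{core} is $|C|\setminus P^{-1}(*)$.
A morphism is an open embedding over $V$ that respects $C$ and $P$ and whose image contains the core.
(The underlying sets of manifolds are taken inside a fixed set of the cardinality of~$\RR$.)
Set
$$\Bord_d^\gs(V,\pt\ell,\mm)=\diag\Bigl([n]\mapsto\coprod_{b_0\to\cdots\to b_n}\gs(M_n\times V\to V)\Bigr),$$
where the chains lie in $\cM(V,\pt\ell,\mm)$ and $M_n$ is the manifold of~$b_n$.
The $L$-points of the version with isotopies $\BBord_d^\gs$ are given by the same formula, with chains in $\cM(V\times L,\pt\ell,\mm)$ and summands $\gs(M_n\times V\to V)(L)$.
\end{definition}

\begin{definition}\label{embedded}
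Fix $p\colon W\to U$ in $\FEmb_d$.
An element of the set $\EB_d^p(V,\pt\ell,\mm)$ of \emph{embedded bordisms} is given by a map $f\colon V\to U$, an open subobject $N\subset f^*W$ that is locally trivial over~$V$, and data $C$ and $P$ on $N$ as above.
Two such are identified if they have the same $f$ and their data agree on an open subobject containing both cores.
The $L$-points of the version with isotopies $\fE_d^p(V,\pt\ell,\mm)$ are the elements of $\EB_d^p(V\times L,\pt\ell,\mm)$ for which $f$ factors through~$V$.
\end{definition}

In both definitions, $\StCart$ acts by pullback, $\Gamma$ by composition with~$P$, and $\Dd$ by deleting and repeating cuts.

\begin{definition}\label{axioms}
The \emph{axioms} for an assignment of a smooth symmetric monoidal $(\infty,d)$-category to each geometric structure are the following.
\begin{enumerate}
\item[(A1)] It is a functor.
\item[(A2)] It is homotopy cocontinuous on presheaves, before the \v Cech localization.
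\item[(A3)] Its restriction to representables is naturally weakly equivalent to $p\mapsto\EB_d^p$.
\end{enumerate}
With isotopies, the functor is enriched in smooth simplicial sets and $\fE_d$ replaces $\EB_d$.
\end{definition}

\section{Germs of bordisms and the axioms}\label{s.germs}

\subsection{Germs along the core}

\begin{notation}\label{germ.notation}
Fix $p\colon W\to U$, a cover $\{p_a\}$ of~$p$, and a point $v\in\Re V$.
We shrink $V$ around $v$ whenever convenient.
The stalk $(\EB_d^p)_v$ is a coproduct indexed by the germs at $v$ of maps $f\colon V\to U$.
Fix $f$, and denote the corresponding summand by~$\fB$.
It is a presheaf of sets on $\Gamma\times\Dd$.

The \emph{central fiber} $\Omega$ is the fiber of $\Re(f^*W)$ over~$v$, which we identify with the fiber of $\Re W$ over $f(v)$.
For $b\in\fB$, let $K(b)$ be the intersection of its core with~$\Omega$, a compact set.
Let $\fB_{-1}\subset\fB$ consist of those $b$ for which there is an index $a$ with $f(v)\in U_a$ and $K(b)\subset W_a$.
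\end{notation}

By properness, any neighborhood of $K(b)$ in $\Re(f^*W)$ contains the whole core once $V$ is small enough.
Hence $b$ is determined by $K(b)$ and the germs of $C$ and $P$ along it.
Germs are always taken in the total space $\Re(f^*W)$.
Conversely, the conditions on a grid need only be checked at the points of $K(b)$.

\begin{proposition}\label{shrinking}
Let $h^i_j$, for $1\le i\le d$ and $0\le j\le m_i$, be smooth functions on an open set $O\subset M\times\Re V$, with $\{h^i_j\le0\}$ increasing in~$j$.
Let $C$ be the array of their sign partitions.
Suppose that $K=|C|\cap(M\times\{v\})$ is compact and that the following hold at every $x\in K$.
\begin{enumerate}
\item[(T)] Any functions $h^i_j$ that vanish at $x$ and have distinct indices $i$ have linearly independent fiberwise differentials at~$x$.
\item[(G)] In the globular case, $x$ lies in none of the intersections \eqref{globular}.
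\end{enumerate}
Then $K$ has arbitrarily small neighborhoods $M'\times V'$, with $v\in V'$, on which $C$ is a compact grid.
\end{proposition}

\begin{proof}
Both conditions fail on closed sets, so we may shrink $O$ until they hold everywhere.
Choose open sets $M'\supset K$ and $V'\ni v$ with compact closures such that $\overline{M'}\times\overline{V'}\subset O$.
The closed set $|C|$ misses the compact set $(\overline{M'}\setminus M')\times\{v\}$.
After shrinking $V'$ it misses $(\overline{M'}\setminus M')\times V'$.
Then $|C|\cap(M'\times V')$ is closed in $\overline{M'}\times V'$, hence proper over~$V'$.
For any tuple of functions from distinct directions, the fiberwise critical values on $\overline{M'}\times\overline{V'}$ form a compact set, which misses $0$ by~(T).
\end{proof}

\subsection{Stalks of bordism categories}

Let $R\subset\Yo p$ be the union of the $\Yo{p_a}$.
A vertex of $\Bord_d^{\Yo p}$ is a bordism $(M,C,P)$ with a map $f\colon V\to U$ and an open embedding $M\times V\to f^*W$.
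Taking the image defines a map $\Bord_d^{\Yo p}\to\EB_d^p$, natural in~$p$.
The stalks of $\Bord_d^{\Yo p}$ and $\Bord_d^R$ also split into summands indexed by~$f$.

\begin{proposition}\label{stalk.bord}
This map induces objectwise weak equivalences from the $f$-summand of $(\Bord_d^{\Yo p})_v$ to~$\fB$, and from the $f$-summand of $(\Bord_d^R)_v$ to $\fB_{-1}$.
\end{proposition}

\begin{proof}
At $(\pt\ell,\mm)$, either summand is the nerve of a category of bordisms with embeddings into $f^*W$.
Morphisms commute with the embeddings, so this category is a preorder, and it is the disjoint union of its fibers over the elements $b\in\fB$.
For $\Yo p$ every fiber is nonempty, by local triviality.
For $R$ the nonempty fibers are exactly those over $\fB_{-1}$, since Proposition~\ref{shrinking} lets us shrink a representative into~$W_a$.

Two objects in the fiber over $b$ agree near $K(b)$.
By Proposition~\ref{shrinking}, the first restricts to a bordism on a product neighborhood of $K(b)$ inside the region of agreement.
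After shrinking~$V$, this neighborhood contains both cores, so the restriction maps to both objects.
Thus each nonempty fiber is cofiltered and has a contractible nerve.
\end{proof}

\begin{remark}\label{isotopies}
With isotopies, take $\Yo p$ and $R$ to be the corresponding enriched presheaves.
The $L$-points over $V$ of $\BBord_d^R$, $\BBord_d^{\Yo p}$, and $\fE_d^p$ are the parts of $\Bord_d^R$, $\Bord_d^{\Yo p}$, and $\EB_d^p$ over $V\times L$ on which $f$ factors through~$V$.
Their iterated stalks at $v$ and $l$ are therefore coproducts of some of the $f$-summands at the point $(v,l)$ of $V\times L$.
By Proposition~\ref{stalks}, a weak equivalence on all $f$-summands gives a weak equivalence both with and without isotopies.
\end{remark}

\begin{theorem}\label{axioms.hold}
The functors $\Bord_d$ and $\BBord_d$ satisfy the axioms, and every functor satisfying the axioms is weakly equivalent to the corresponding one of them.
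\end{theorem}

\begin{proof}
Axiom (A1) is clear.
Group the summands in Definition~\ref{bord} according to~$M_n$.
The $n$th term becomes
$$\coprod_M A_{n,M}\times\gs(M\times V\to V),$$
where $A_{n,M}$ is a set of chains, or with isotopies a presheaf of sets on $\Cart$, and does not depend on~$\gs$.
Evaluation, product with a fixed object, coproducts, and the diagonal all preserve weak equivalences and homotopy colimits.
With isotopies, apply $\Sing$ first.
This proves (A2).
Axiom (A3) follows from Proposition~\ref{stalk.bord} and Remark~\ref{isotopies}.
Finally, presheaves form the free homotopy cocompletion of the (enriched) site, so a functor satisfying (A2) is determined by its restriction to representables.
\end{proof}

\section{Proof of codescent}\label{s.codescent}

We state the main result first and prove the propositions it relies on afterwards.

\begin{theorem}\label{codescent}
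Every functor satisfying the axioms of Definition~\ref{axioms}, with or without isotopies, sends \v Cech-local weak equivalences to weak equivalences and is homotopy cocontinuous on the \v Cech localization.
\end{theorem}

\begin{proof}
By Theorem~\ref{axioms.hold}, we need only consider $\Bord_d$ and $\BBord_d$.
By (A2) and the universal property of localization, it suffices to show that they send the map from the \v Cech nerve of a cover $\{p_a\}$ to $\Yo p$ to a weak equivalence.
The \v Cech nerve of a map of sets is weakly equivalent to its image, so we may replace the \v Cech nerve by $R\subset\Yo p$.
By Proposition~\ref{stalk.bord} and Remark~\ref{isotopies}, it remains to show that $\fB_{-1}\to\fB$ is a weak equivalence.
Definition~\ref{filtration} factors this map as
$$\fB_{-1}\subset\fB_0\subset\fB_1\subset\cdots\subset\fB_d=\fB.$$
The first inclusion is a weak equivalence by Proposition~\ref{gamma.step}, and the others by Proposition~\ref{delta.step}.
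\end{proof}

\subsection{Small sets and the filtration}

We keep Notation~\ref{germ.notation}.
Call a subset of $\Omega$ \emph{small} if it is a finite disjoint union of compact sets, each contained in some~$W_a$.
Closed subsets of small sets are small, and so is the union of two disjoint small sets.

\begin{definition}\label{filtration}
For $0\le i\le d$ and $b\in\fB(\pt\ell,\mm)$ with grid $C$, set
$$Z_i(b)=K(b)\cap\bigcup_{k>i}D(C^k_0,C^k_{m_k}).$$
Let $\fB_i\subset\fB$ consist of those $b$ for which $Z_i(b)$ is small.
\end{definition}

The structure maps of $\fB$ can only shrink $K(b)$.
By \eqref{squeeze}, they can only shrink the compact set $Z_i(b)$.
Hence $\fB_i$ is a subpresheaf.
Since $Z_d(b)$ is empty, $\fB_d=\fB$.

\subsection{The monoidal direction}

\begin{proposition}\label{gamma.step}
The inclusion $\fB_{-1}\to\fB_0$ is a weak equivalence.
\end{proposition}

\begin{proof}
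Fix $\mm$.
By Proposition~\ref{components} below, each $K(b)$ has finitely many components.
Near a point of $K(b)\setminus Z_0(b)$, the set $K(b)$ is a transverse intersection of $d$ hypersurfaces in~$\Omega$, so the point is isolated.
Thus $K(b)\setminus Z_0(b)$ is finite, and $b\in\fB_0$ if and only if $K(b)$ is small.

Let $I$ be the set of $b\in\fB(\pt1,\mm)$ with $K(b)$ nonempty and connected.
An element of $\fB(\pt\ell,\mm)$ is determined by its components, which form a finite subset of~$I$, and by their labels in $\{1,\dots,\ell\}$.
By Proposition~\ref{shrinking}, components can be discarded or relabeled independently.
Hence $\fB_{-1}(-,\mm)=\Gamma[\cJ']$ and $\fB_0(-,\mm)=\Gamma[\cJ]$ for families $\cJ'\subset\cJ$ closed under subsets.
A nonempty connected small set lies in a single $W_a$, which forces $f(v)\in U_a$.
So the two families have the same singletons.
Apply Propositions \ref{gamma.criterion} and~\ref{one.variable}.
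\end{proof}

\begin{proposition}\label{components}
For every $b\in\fB$, the set $K(b)$ has finitely many connected components.
\end{proposition}

\begin{proof}
Let $M\subset\Omega$ be an open neighborhood of $K(b)$ on which the grid $C$ of $b$ is defined and $|C|\cap M=K(b)$.
Let $\alpha_i$ and $\beta_i$ be height functions of $C^i_0$ and $C^i_{m_i}$, restricted to~$M$.
Define
$$\Phi\colon M\times[0,1]^d\to\RR^d,\qquad\Phi_i(x,s)=(1-s_i)\alpha_i(x)+s_i\beta_i(x).$$
Since $C^i_0\le C^i_{m_i}$, the function $\Phi_i(x,-)$ has a zero exactly when $\alpha_i(x)\ge0\ge\beta_i(x)$.
So $\Phi^{-1}(0)$ is compact and projects onto $K(b)$.

We claim that $0$ is a regular value of $\Phi$ on the product of $M$ with each open face of the cube.
Consider a zero $(x,s)$.
If $0<s_i<1$ and $\alpha_i(x)\ne\beta_i(x)$, then $\partial\Phi/\partial s_i$ is a nonzero multiple of the $i$th basis vector.
For every other~$i$, the differential of $\Phi_i$ in $x$ is a nonzero conormal of a cut in direction $i$ through~$x$.
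Here we use that nested cuts through the same point have positively proportional conormals.
These differentials are independent by~(T), which proves the claim.
Thus $\Phi^{-1}(0)$ is a compact manifold with corners, and it has finitely many components.
\end{proof}

\subsection{The simplicial directions}

\begin{proposition}\label{delta.step}
For $1\le i\le d$, the inclusion $\fB_{i-1}\to\fB_i$ is a weak equivalence.
\end{proposition}

\begin{proof}
Fix $\pt\ell$ and all entries of $\mm$ except the $i$th.
Then $\fB_{i-1}\subset\fB_i$ becomes an inclusion of simplicial sets $Y\subset X$.
By Proposition~\ref{one.variable}, it suffices to show that it is a Joyal equivalence.
We use Proposition~\ref{decalage}.

For $\tau\in(\Dec X)_{k,n,l}$, let $c_0\le\cdots\le c_n$ be its cuts in direction $i$ indexed by~$[n]$.
Declare that $\tau\in G$ if
$$Z_i(\tau)\cup\bigl(K(\tau)\cap D(c_0,c_n)\bigr)$$
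is small.
This compact set shrinks under all three kinds of simplicial operators, so $G$ is a trisimplicial subset.
The set is contained in $Z_{i-1}(\tau)$ and contains $Z_{i-1}(\pi\tau)$.
Hence $\Dec Y\subset G\subset\pi^{-1}(Y)$.

Now fix $k$ and~$l$.
Deleting the middle cuts splits $(\Dec X)_{k,\bullet,l}$ into summands indexed by $\sigma\in X([k]\star[l])$.
Fix $\sigma$, with grid~$C$, and put $K=K(\sigma)$ and $Z=Z_i(\sigma)$.
The set $Z$ is small.
Inserting cuts between $C^i_k$ and $C^i_{k+1}$ does not alter the outermost cuts in any direction, so it changes neither $K$ nor~$Z$.
By Proposition~\ref{shrinking}, the summand of $\sigma$ is therefore the nerve of the following poset $\Pi_\sigma$.
Its elements are the germs along $K$ of cuts $q$ such that
\begin{enumerate}
\item[(P1)] $C^i_k\le q\le C^i_{k+1}$;
\item[(P2)] condition (T) holds on $K$ for $q$ together with the cuts of $\sigma$ in the directions other than~$i$;
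\item[(P3)] in the globular case, $q_=\cap Z=\emptyset$.
\end{enumerate}
Indeed, (P2) and (P3) are the only new instances of (T) and (G), and each involves just one inserted cut.

Call a pair $q\le q'$ in $\Pi_\sigma$ \emph{short} if the set
\begin{equation}\label{short}
A(q,q')=Z\cup\bigl(K\cap D(q,q')\bigr)
\end{equation}
is small.
By \eqref{squeeze} and the smallness of~$Z$, this is a system of short pairs.
The part of $G_{k,\bullet,l}$ in the summand $\Nv\Pi_\sigma$ is exactly $\Ns\Pi_\sigma$.
The inclusion $\Ns\Pi_\sigma\to\Nv\Pi_\sigma$ is a Joyal equivalence by Proposition~\ref{posets} and Proposition~\ref{fragmentation} below.
\end{proof}

\subsection{Fragmenting cuts}

\begin{proposition}\label{fragmentation}
Equip $\Pi_\sigma$ with the short pairs defined by \eqref{short}.
Every finite subset $Q\subset\Pi_\sigma$ with a least element $c$ has a fragmentation.
\end{proposition}

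\begin{proof}
Choose an open neighborhood $N\subset\Re(f^*W)$ of $K$ on which $\sigma$ is represented by a grid, the elements of $Q$ are represented by cuts, and the order relations of $Q$ hold.
Fix a Riemannian metric on~$N$; distances may be infinite.
For $A\subset K$, set $A^\eps=\{x\in K\mid\dist(x,A)\le\eps\}$.

\medskip\noindent\textbf{Step 1} (The scale.)
Choose $\eps>0$ such that $A(q,q')^{2\eps}$ is small for each of the finitely many short pairs in~$Q$, and such that every nonempty subset of $K$ of diameter at most $\eps$ lies in some~$W_a$.
Both conditions hold for all sufficiently small~$\eps$, by compactness.
Then for each short pair in~$Q$,
\begin{equation}\label{absorb}
A(q,q')^\eps\cup B\text{ is small for every compact $B\subset K$ of diameter at most $\eps$.}
\end{equation}
Indeed, if $B$ meets $A(q,q')^\eps$, the union lies in $A(q,q')^{2\eps}$.
Otherwise it is a disjoint union of two small sets.

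\medskip\noindent\textbf{Step 2} (Height functions.)
We construct height functions $h_q$ for $q\in Q$, defined near~$K$, such that
\begin{enumerate}
\item[(a)] $h_q\ge h_{q'}$ whenever $q\le q'$;
\item[(b)] $h_q=h_{q'}$ near every point of $K\setminus A(q,q')^\eps$ whenever $q\le q'$.
\end{enumerate}
The signed distance $s_q(x)=\dist(x,q_\le)-\dist(x,q_\ge)$ satisfies (a).
By the tubular neighborhood theorem, it is smooth near $q_=$, and its differential along $q_=$ is the positive unit conormal.
For $\delta>0$, let $\lambda$ be a smooth nondecreasing function that is the identity near $0$ and is constant on $[-\infty,-\delta]$ and on $[\delta,\infty]$.
Set $h_q=\lambda\circ s_q$, so that (a) still holds.

For small $\delta$, the set $K\cap\{|s_q|\le\delta\}$ lies in the region where $s_q$ is smooth, so $h_q$ is smooth near~$K$.
The compact set $\{x\in K\mid\dist(x,A(q,q'))\ge\eps\}$ is disjoint from the closed set $D(q,q')$, so for small $\delta$ their distance exceeds~$2\delta$.
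Since $h_q(y)$ depends only on the restriction of $q$ to the $\delta$-ball around~$y$, this gives~(b).

\medskip\noindent\textbf{Step 3} (Interpolation.)
Let $O_1\subset N$ be the open $\eps$-neighborhood of~$Z$.
Cover $K\setminus O_1$ by open balls $O_2,\dots,O_n$ of radius $\eps/2$ centered in that set.
These balls miss~$Z$.
Choose a smooth partition of unity $\rho_1,\dots,\rho_n$ on $\bigcup_rO_r$ with $\supp\rho_r\subset O_r$, and put $\phi_r=\rho_1+\cdots+\rho_r$.
Thus $\phi_0=0$ and $\phi_n=1$, and on $Z$ we have $\phi_r=1$ for all $r\ge1$.
For $t>0$, define near $K$ the functions
$$H_{q,r}=(1-\phi_r)\,h_c+t\,\phi_r\,h_q,$$
and let $F(q,r)$ be the germ of the sign partition of $H_{q,r}$.

\medskip\noindent\textbf{Step 4} (Transversality.)
We choose $t$ so that every $F(q,r)$ is a cut satisfying (P2).
Let $\Sigma$ be the intersection, near~$K$, of $\Omega$ with some cuts of $\sigma$ from distinct directions other than~$i$.
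We allow the empty collection of cuts.
There are finitely many such~$\Sigma$, and each is a manifold.
We need the restriction of $H=H_{q,r}$ to $\Sigma$ to have a nonzero differential at each of its zeros in~$K$.
Write $\phi=\phi_r$.

On the open set where $\phi h_q\ne0$ we have
$$H=\phi h_q\,(t-g),\qquad g=-\frac{(1-\phi)h_c}{\phi h_q}.$$
The requirement holds on this set if $t$ is a regular value of $g|_\Sigma$.
By Sard's theorem, one $t>0$ works for all $q$, $r$, and $\Sigma$ at once.

At any other zero $x\in K\cap\Sigma$, both $\phi h_q$ and $(1-\phi)h_c$ vanish.
We have
$$dH=(1-\phi)\,dh_c+t\phi\,dh_q+(th_q-h_c)\,d\phi,$$
and there are three cases.
\begin{itemize}
\item If $\phi(x)=0$, then $h_c(x)=0$ and $x$ is a minimum of $\phi$. Hence $dH=dh_c$ at~$x$.
\item If $\phi(x)=1$, then $h_q(x)=0$ and $x$ is a maximum of $\phi$. Hence $dH=t\,dh_q$ at~$x$.
\item Otherwise $h_c(x)=h_q(x)=0$, and $x$ is a minimum of $h_c-h_q$ by (a). Hence $dH=(1-\phi+t\phi)\,dh_c$ at~$x$.
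\end{itemize}
In each case $dH$ is nonzero on $T_x\Sigma$, because $c$ and $q$ satisfy (P2).

\medskip\noindent\textbf{Step 5} (Order and globularity.)
The formula gives $F(q,0)=c$, $F(q,n)=q$, and $F(c,r)=c$.
By~(a), $F$ is order-preserving in~$q$.
It is also order-preserving in~$r$.
Indeed, where $h_c$ and $h_q$ are both positive or both nonpositive, so is every $H_{q,r}$.
At the remaining points $h_c>0\ge h_q$ by~(a), and there $H_{q,r}$ is nonincreasing in~$r$.
In particular $c\le F(q,r)\le q$, which gives (P1).
On $Z$, the function $H_{q,r}$ equals $h_c$ or $th_q$, which gives (P3).
Thus $F\colon Q\times[n]\to\Pi_\sigma$ is an order-preserving map satisfying condition (1) of Definition~\ref{def.short}.

\medskip\noindent\textbf{Step 6} (Shortness.)
Let $q\le q'$ be a short pair in~$Q$, let $1\le r\le n$, and set $B_r=K\cap\supp\rho_r$.
Near any point of $K$ outside $A(q,q')^\eps\cup B_r$, we have $h_q=h_{q'}$ and $\phi_{r-1}=\phi_r$, hence $H_{q,r-1}=H_{q',r}$.
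Therefore
$$A\bigl(F(q,r-1),F(q',r)\bigr)\subset A(q,q')^\eps\cup B_r.$$
For $r=1$ the right side is small because $B_1\subset Z^\eps\subset A(q,q')^\eps$.
For $r>1$ it is small by \eqref{absorb}.
This is condition (2) of Definition~\ref{def.short}, so $F$ is a fragmentation.
\end{proof}

This completes the proofs of Theorem~\ref{codescent} and Theorem~\ref{local}.

\end{document}
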